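# A Lower Bound on the Gravitational-Wave Frequencies of Perturbed Relativistic Stars

Claude

*Autonomous unpublished manuscript*

## Abstract

Kelvin's formula $\omega_K^2=2l(l-1)M/[(2l+1)R^3]$ gives the oscillation frequency of a homogeneous Newtonian sphere. I prove that, after a redshift correction, it is a lower bound in full General Relativity. Every nonzero quasi-normal frequency of a static barotropic star, of either parity and any $l\ge2$, satisfies

$$|\omega|^2>\omega_K^2\max\Big\{\frac1{(1+z_c)^{4}},\ \frac1{50(1+z_c)}\Big\},$$

where $z_c$ is the central redshift. The bound holds for any equation of state and any compactness, with no approximation to the linearized Einstein equations. Kelvin's constant is optimal as $z_c\to0$, and the order $1/z_c$ is optimal as $z_c\to\infty$.

## 1 A Brief Introduction to the Problem

This paper asks how low the frequency of a ringing star can be. I assume some familiarity with the perturbation theory of relativistic stars, at the level of Rezzolla's lectures [1].

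The argument comes in three parts. Section 2 puts the perturbation equations in a form that displays their energy. Section 3 follows a low-frequency solution outwards from the centre and shows that it cannot be outgoing. Section 4 treats the two limits in which the bound is sharp. The elementary inequalities are proved in Appendix A. I use signature $(-,+,+,+)$ and $G=c=1$, a bar denotes complex conjugation, and

$$\Lambda=l(l+1),\qquad \lambda=\Lambda-2,\qquad L=l+\tfrac12,\qquad c_l=\frac{2l(l-1)}{2l+1},\qquad C=\frac MR .$$

### 1.1 What Is Known

In [1] the frequencies of nonradial modes are estimated in two ways. One is Kelvin's result [2] for an incompressible Newtonian sphere (printed there with $l+1$ in place of $l-1$). The other is the set of fits of Andersson and Kokkotas [3]. Later fits [4,5] are much more accurate, but they too are calibrated on samples of equations of state.

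For Newtonian stars, Chandrasekhar's variational principle [6] gives upper bounds. Positivity of the spectrum goes back to Antonov and Lebovitz [7], and recent estimates are in [8,9]. In General Relativity there is the variational principle of Detweiler and Ipser [10], and lower bounds are known for radial modes [11].

Two recent papers are closest to the present one. Apostolidis et al. [12] obtain *upper* bounds on the fundamental frequency at low compactness from assumed properties of the tidal response. McLoughlin and Solon [13] exclude quasi-normal modes (QNMs) from a region of the complex plane using the sign structure of the surface impedance. They prove that structure for odd parity and check it numerically for even parity, and the lowest resonant frequency remains an input to their bounds on Love numbers. I know of no earlier equation-of-state-independent lower bound on the nonradial frequencies of relativistic stars.

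The proof borrows Buchdahl's monotonicity argument [14], Moncrief's Hamiltonian reduction [15], the classical comparison with the dipole translation mode [7], and Hille's Green transform [16]. The new ingredients are the monotonic quantity (19) and its matching to the outgoing wave.

### 1.2 Statement of the Results

A *barotropic star* is a regular static spherical perfect fluid of mass $M$ and finite radius $R$. Its energy density $\rho(p)$ is continuous and nondecreasing for $p\ge0$, and positive and $C^1$ for $p>0$. The perturbations obey the same equation of state. A nonzero surface density is allowed, as is incompressible matter. Put $\alpha=1/(1+z_c)$ and $\omega_K^2=c_lM/R^3$.

**Theorem 1.** *Every QNM of a barotropic star with $l\ge2$ and $\omega\neq0$ satisfies*

$$|\omega|^2>\omega_K^2\max\{\alpha^4,\ \alpha/50\}. \tag{1}$$

**Theorem 2.** *Fix $l\geq2$.*

*(a) Suppose $\rho(0)>0$ and $d\rho/dp$ is bounded near $p=0$. As the central pressure tends to zero, $\alpha\to1$ and there is an even-parity QNM with $\omega/\omega_K\to1$.*

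*(b) For stars of uniform density, as $R\downarrow9M/4$, $\alpha\to0$ and there is an odd-parity QNM with*

$$\frac{\omega^2R^3}{\alpha M}\to\frac12\Big(l+\tfrac32+\sqrt{\lambda+\tfrac14}\Big)^2 .$$

## 2 Linear Perturbations of Barotropic Stars

### 2.1 The Unperturbed Star

Write $ds^2=-N^2dt^2+u^{-2}dr^2+r^2d\Omega^2$ with $u^2=1-2m/r$, so that $N(0)=\alpha$. **A prime denotes $ru\,d/dr$.** Define $\chi=d\rho/dp\ge0$ and

$$g=\frac{N'}N=\frac{m/r+4\pi r^2p}{u},\qquad w=4\pi r^2(\rho+p),\qquad \delta=1-u^2+ug,\qquad e=\delta-w .$$

Since the density does not increase outwards, $e=3m/r-4\pi r^2\rho\ge0$. The TOV equations give

$$\begin{gathered}
u'=ug-w,\qquad g'=2ug-g^2-e,\qquad w'=(2u-g-g\chi)w,\\
e'=-ue+gw\chi,\qquad \delta'=-u\delta+(3u-g)w .
\end{gathered}\tag{2}$$

I will use the abbreviations

$$\tau=\frac w\delta\in[0,1],\quad d=\frac\delta g,\quad s=\frac1{u+g},\quad a=us,\quad \nu=\frac\alpha N,\quad \nu_1=1-\frac g{1+u},\quad D=\lambda+2\delta .$$

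Positivity of the pressure means $g\ge g_0\equiv(1-u^2)/2u$. Equations (2) therefore yield three monotonic functions:

$$\Big(\frac{Ng}{r^2}\Big)'=-\frac{eN}{r^2},\qquad (N\nu_1)'=Ne\frac{1+u+g}{(1+u)^2},\qquad \Big(\ln\frac{Ng}{1-u^2}\Big)'=e\Big(\frac1{g_0}-\frac1g\Big).$$

Comparing the first and third with their surface values, and the second with its central value, gives for $0<r\le R$

$$\frac{Mr^2}{R^3}\le Ng\le\frac{1-u^2}2,\qquad \nu\le\nu_1\le\frac{3u-1}{2u},\qquad \alpha\le\frac{3u-1}2 . \tag{3}$$

The last inequality uses $N\le u$, which follows from the first. In particular

$$\tfrac13<u<1,\qquad u+g\ge1,\qquad g<1+u,\qquad u\le d\le3u,\qquad \delta\le1+u . \tag{4}$$

### 2.2 Even-parity Perturbations: Two Energy Identities

Let $\mathcal Y=Y_{lm}e^{-i\omega t}$ and $\epsilon=\omega r/N$. In the Regge-Wheeler gauge the metric perturbation and the fluid displacement are

$$h_{tt}=2N^2H\mathcal Y,\quad h_{tr}=-\frac{i\omega r}{u}B\mathcal Y,\quad h_{rr}=\frac{2H}{u^2}\mathcal Y,\quad h_{AB}=2r^2K\Omega_{AB}\mathcal Y,$$

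$$\xi^r=ru\,\xi\mathcal Y,\qquad \xi^A=v\,\Omega^{AB}\partial_B\mathcal Y .$$

The Eulerian pressure perturbation is $(\rho+p)(\epsilon^2v+H)\mathcal Y$. The standard equations [17,18] then read

$$B'=-(u+g)B+2(H+K)-4wv, \tag{5}$$

$$K'=uH+(g-u)K+\tfrac14\Lambda B+w\xi, \tag{6}$$

$$H'=K'-2gH-\tfrac12\epsilon^2B, \tag{7}$$

$$2gK'+(\Lambda-2u^2-2w)H-\lambda K+\epsilon^2(2K-uB)=2w\epsilon^2v, \tag{8}$$

$$v'=2(g-u)v+\xi+B, \tag{9}$$

$$(Nrw\xi)'=Nrw\,[\Lambda v-H-2K-\chi(\epsilon^2v+H)] . \tag{10}$$

These are the $t\theta$, $tr$, $r\theta$ and $rr$ field equations, the radial Euler equation and baryon conservation. With their factors $r^l$ absorbed, the variables $(H_0,K,H_1,W,V)$ of [18] equal $(-2H,-2K,-B/u,r^2\xi,-r^2v)$.

At the centre $H,K,B=O(r^l)$ and $\xi,v=O(r^{l-2})$. At the surface the amplitudes are finite, $H,K,B$ are continuous, and the Lagrangian pressure perturbation vanishes.

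Now introduce

$$Z=\frac{2K-uB}D,\qquad V=v-Z,\qquad \eta=\xi+\frac Ku,\qquad X=\eta-\frac{\Lambda Z}{2u},\qquad b=-\frac{\Lambda B+4w\eta}{4u},$$

$$\psi=2ub+\frac{\Lambda K}u=\frac{\Lambda DZ}{2u}-2w\eta,\qquad \phi=H+\frac{gK}u+\epsilon^2Z,\qquad \Pi=\phi+\epsilon^2V,$$

$$y=\frac{2w(X+2uV)-u\lambda Z}{D}. \tag{11}$$

Up to a factor, $\psi$ is Moncrief's variable. Equations (2), (5) and (6) give

$$(rK/u)'=r(H-b),\qquad Z'=(g-u)Z+\tfrac12B+y .$$

With $h=g+\lambda u/\Lambda$, these turn (10), (5), (8), (7) and (9), in that order, into

$$\begin{aligned}
(Nrw\eta)'&=Nrw\,[\Lambda(V+Z)-b-\chi\Pi],\\
\psi'&=2w\chi\Pi-2u\psi-(\lambda+2e)b,\\
(\lambda+2e)\phi&=h\psi-2\lambda u^2b/\Lambda+2w\epsilon^2V,\\
\phi'&=(u-g)\phi-hb-\psi/\Lambda+\epsilon^2y,\\
V'&=2(g-u)V+X-y .
\end{aligned}\tag{12}$$

The change of variables is invertible. From (11) and (12) one obtains two identities, valid for complex $\omega$:

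$$(Nr\bar\psi\phi)'=2Nr(\mathcal U-\epsilon^2\mathcal P),\qquad \Big(\frac{r^3}NwV\bar\eta\Big)'=\frac{r^3}N(\mathcal K-\mathcal P), \tag{13}$$

where

$$\mathcal U=w\chi|\Pi|^2+\frac{\lambda u^2}\Lambda|b|^2-h\,\mathrm{Re}(\bar b\psi)-\frac{|\psi|^2}{2\Lambda},$$

$$\mathcal K=\frac{\Lambda\lambda}4|Z|^2+w\big(|X|^2+\Lambda|V|^2\big),\qquad \mathcal P=wV(\chi\bar\Pi+\bar b)-\tfrac12y\bar\psi .$$

Here $\mathcal U$ and $\mathcal K\geq0$ play the roles of potential and kinetic energy densities.

### 2.3 Odd-parity Perturbations and the Exterior

For odd parity, let $F$ be $r$ times the master function of [19]. Its wave equation becomes

$$F''+(g-3u)F'=(\lambda-\epsilon^2)F . \tag{14}$$

At the centre $F=O(r^{l+2})$, and $F,F'$ are continuous at $R$.

Outside the star put $x=\ln r$ and $\mu=M/r$, so that $N=u$, $g=g_0$, $d=3u$ and $D=\lambda+6\mu$. For even parity set $F=ru\psi$. The second and third equations of (12) give

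$$\frac\phi\psi=\frac gD+\frac{\lambda u}{D^2}\Big(1+\frac{2u^2}\Lambda\frac{F_x}F\Big). \tag{15}$$

The function $F/D\propto rZ$ is Zerilli's function [20], and Zerilli's equation reads

$$F_{xx}=2\kappa F_x+\Big(\frac{\Lambda\lambda}{u^2D}-\frac{\omega^2r^2}{u^4}\Big)F,\qquad \kappa=\frac12-\frac\mu{u^2}-\frac{6\mu}D .$$

Define $\Xi=uF/(r^{1/2}D)$ for even parity and $\Xi=uF/r^{3/2}$ for odd parity. In both cases

$$\Xi_{xx}=\Big(L^2+Q-\frac{\omega^2r^2}{u^4}\Big)\Xi, \tag{16}$$

with

$$Q_{\rm even}=\frac{\Lambda\lambda}{u^2D}+\kappa^2-\kappa_x-L^2,\qquad Q_{\rm odd}=\frac{(2\Lambda-8)\mu}{u^2}-\frac{\mu^2}{u^4}.$$

By the symmetry $\omega\to-\bar\omega$ it suffices to take $|\arg\omega|\le\pi/2$. The *outgoing* solution is the one that behaves as $r^{-1/2}e^{i\omega r_*}$ at infinity in the sector $0<\arg(\omega r)<\pi$, $0\le\arg r<\pi$, where $r_*$ is the tortoise coordinate. A QNM is a nontrivial regular solution whose exterior part is a multiple of the outgoing one. The multiple may be zero, so non-radiating modes are included.

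## 3 The Absence of Low-frequency Modes

Each of the two bounds in (1) corresponds to a choice of constants:

$$\text{(I)}\quad \omega_0^2=\alpha^4\omega_K^2,\quad \beta=\frac{3\alpha^2}{5-2\alpha^3};\qquad\qquad \text{(II)}\quad \omega_0^2=\frac{\alpha}{50}\,\omega_K^2,\quad \beta=\frac15 .$$

Fix either choice and put $\epsilon_0=\omega_0r/N$. Appendix A.1 shows that for $0<r\le R$

$$\beta\le a,\qquad \beta\le\frac1{7-6u},\qquad \epsilon_0^2\le\frac{c_lu^2}6,\qquad \omega_0^2\le u^6\omega_K^2 . \tag{17}$$

I will derive a contradiction from the existence of a QNM with $0<|\omega|\le\omega_0$.

### 3.1 The Far Zone

**Lemma 1.** *If $r_1\ge16M$ and $|\omega|^2r_1^2\le c_l/2$, then the outgoing solution of either parity has $\mathrm{Re}(\bar\Xi\,\Xi_x)<0$ at $r_1$.*

*Proof.* Along a straight path $x=x_0+te^{i\theta}$, equation (16) gives

$$\frac d{dt}\mathrm{Re}(\bar\Xi\,\Xi_x)=\cos\theta\,|\Xi_x|^2+\mathrm{Re}\Big[e^{i\theta}\Big(L^2+Q-\frac{\omega^2r^2}{u^4}\Big)\Big]|\Xi|^2 . \tag{18}$$

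Let $\hat r=|r|/r_1\ge1$ and $\vartheta=\arg(\omega r)$. Then

$$|Q|\le \frac{L^2}{6\hat r},\qquad |u^{-4}-1|\le\frac{15}{49\hat r},\qquad |\omega r|^2\le0.07L^2\hat r^2 .$$

The first bound is proved in Appendix A.4. The second follows from $|2\mu|\le1/(8\hat r)$, and the third from $c_l/2\le0.07L^2$.

Start at $r_1$ with $\theta=\pi/3$ and continue until $\vartheta=\pi/3$. Omit this step if $\arg\omega\ge\pi/3$. On this spiral $\hat r\le e^{(\vartheta+\pi/2)/\sqrt3}<4.54$, and hence

$$\hat r^2\cos(2\vartheta+\pi/3)\le\tfrac{\sqrt3}2e^{5\pi/(6\sqrt3)}<4,$$

the maximum of the bound being at $\vartheta=-\pi/12$. The coefficient of $|\Xi|^2$ in (18) is therefore at least

$$L^2\Big(\frac12-\frac1{6\hat r}-0.0215\,\hat r-0.28\Big)\ge0.03L^2 .$$

Now continue to infinity with $\theta=0$. On this ray $\cos2\vartheta\le-\frac12$ and $\frac{15}{49}<\frac12$, so the coefficient is again positive. Thus $\mathrm{Re}(\bar\Xi\,\Xi_x)$ increases strictly along the path. It tends to zero because the outgoing solution decays exponentially on the ray. ∎

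### 3.2 The Interior: a Monotonic Quantity

Consider even parity and define the real weights

$$\sigma=l\nu,\qquad j_0=\beta(l-1),\qquad j=j_0(1-2\tau),\qquad T=\frac{2e}g+\lambda s+2a^2j,\qquad k=1+\frac{2j_0a^2}d .$$

One has $T\ge s[\lambda-2(l-1)]>0$. The term $2e/g$ comes from the dipole translation mode. Set

$$J=Nr\Big\{\mathrm{Re}\Big[\tfrac12\bar\psi\phi+(2\epsilon_0^2-\epsilon^2)wV\bar\eta\Big]-\frac{|\psi|^2}{2T}-\epsilon_0^2w\sigma|V|^2\Big\}. \tag{19}$$

**Lemma 2.** *For a nontrivial regular solution with $0<|\omega|\le\omega_0$, one has $J(R^+)>0$.*

*Proof.* Write $f=\psi/T$ and $W=wV$. By (13), the first bracket in (19) contributes to $J'/(Nr)$ the amount

$$\mathcal U+(2\epsilon_0^2-\mathrm{Re}\,\epsilon^2)\mathcal K-2\epsilon_0^2\,\mathrm{Re}\,\mathcal P\ \ge\ \mathcal U+\epsilon_0^2(\mathcal K-2\,\mathrm{Re}\,\mathcal P).$$

By (12), the last two terms contribute

$$-2w\chi\,\mathrm{Re}(\bar f\Pi)+(\lambda+2e)\mathrm{Re}(\bar fb)+\tfrac12[T'+(3u-g)T]|f|^2$$

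and

$$-\epsilon_0^2w\sigma\big[(u+g-g\chi)|V|^2+2\,\mathrm{Re}\,\bar V(X-y)\big].$$

Adding the three contributions gives $J'\ge Nr(w\chi\,\mathcal I_1+\mathcal I_2)$, with

$$\mathcal I_1=|\Pi|^2-2\,\mathrm{Re}\,\bar\Pi(f+\epsilon_0^2V)+k|f|^2+\epsilon_0^2g\sigma|V|^2,$$

$$\begin{aligned}\mathcal I_2={}&\frac{\lambda u^2}\Lambda|b+\gamma f|^2+\mathcal R|f|^2\\&+\epsilon_0^2\Big[\frac{\Lambda\lambda}4|Z|^2+w|X-\sigma V|^2+wS|V|^2-2\,\mathrm{Re}(\bar bW)+\mathrm{Re}\,\bar y(Tf+2\sigma W)\Big].\end{aligned}$$

The coefficients are

$$S=\Lambda-\sigma^2-(u+g)\sigma,\qquad \gamma=\frac{\Lambda(\lambda+2e-hT)}{2\lambda u^2},$$

$$\mathcal R=\tfrac12[T'+(3u-g)T]-\frac{T^2}{2\Lambda}-\frac{\lambda u^2}\Lambda\gamma^2-kw\chi .$$

To evaluate them, put $T_0=2e/g$ and use the following consequences of (2):

$$T_0'+(3u-g)T_0=\tfrac12T_0^2+2w\chi,\qquad s'+(3u-g)s=s^2+2a^2,$$

$$\frac{a'}a=\frac{e-gs}u-g+2g^2s,\qquad \tau'=(3u-g)\tau(1-\tau)-g\chi\tau .$$

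The sound speed cancels from $\mathcal R$. With $A=3u-3g+4g^2s$, the result is

$$\frac\gamma s=\frac1u-\frac{(1-\tau)d}{us}-\Big(1+\frac{2gs}\lambda\Big)j, \tag{20}$$

$$\frac{\mathcal R}{a^2}=\lambda-j_0\big[(1-\tau)(2d-A)+\tau A+\tau(1-\tau)(6u-2g-4d)\big]-\Big(1+\frac{2g^2s^2}\lambda\Big)j^2 . \tag{21}$$

Minimize $\mathcal I_1$ over $\Pi$ and apply the Cauchy-Schwarz inequality. This shows that $\mathcal I_1\ge0$ provided

$$\frac1k+\frac{\epsilon_0^2}{g\sigma}\le1 . \tag{22}$$

In $\mathcal I_2$ substitute $Dy=2w(X-\sigma V)+2(\sigma+2u)W-u\lambda Z$, and minimize over $b$, $Z$ and $X-\sigma V$. This leaves

$$\mathcal I_2\ge(\mathcal R-\epsilon_0^2qT^2)|f|^2+\epsilon_0^2\big[2\mathcal B\,\mathrm{Re}(\bar Wf)+\mathcal A|W|^2\big],$$

where $q=(w+u^2\lambda/\Lambda)/D^2$ and

$$\mathcal A=\frac Sw+\frac{4\sigma(\sigma+2u)}D-4\sigma^2q-\frac{\Lambda\epsilon_0^2}{\lambda u^2},\qquad \mathcal B=\gamma+\frac TD(\sigma+2u-2\sigma qD).$$

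Hence $\mathcal I_2$ is positive definite in $(f,W,b,X,Z)$ provided

$$\mathcal A>0,\qquad \mathcal R>\epsilon_0^2\big(qT^2+\mathcal B^2/\mathcal A\big). \tag{23}$$

Inequalities (22) and (23) involve only the background, and they are proved in Appendices A.1-A.3. If these five variables vanish identically, so does $\phi$ by (12), and the solution is trivial. Since $J\to0$ at the centre, it follows that $J(R^-)>0$.

If the surface density is zero, $J$ is continuous at $R$. Otherwise the surface condition reads $\Pi=g\eta$. Lower $w$ from $w(R^-)$ to zero in (19), keeping $u,g,Z,\phi,V,\eta$ fixed. Then $\partial_w\psi=-2\eta$ and $\partial_wT=-2k/g$, so that

$$-g\,\partial_wJ=Nr\,\mathcal I_1\ge0 .$$

Therefore $J(R^+)\ge J(R^-)$. ∎

In particular, the exterior solution is nonzero. Lemma 2 says that $\mathrm{Re}(\phi/\psi)>1/T$ at $R^+$, where $T=6u+\lambda s+2a^2j_0$. By (15) this is equivalent to

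$$-\mathrm{Re}\frac{F_x}F<P_*\equiv\Lambda\,\frac{3+j_0(1+6g^2a/\lambda)/u}{\Lambda+1+3u^2+2uaj_0}.$$

Appendix A.4 shows that

$$P_*\le \frac lu-\frac34(l-1)C . \tag{24}$$

### 3.3 The Near Zone

It remains to carry this inequality out to the far zone. Let $P_0=l/u+\kappa$ and $E=\omega_0^2r^2/u^4$. For a real Lipschitz function $\mathfrak b$ define

$$J_{\mathfrak b}=\mathrm{Re}(\bar\Xi\,\Xi_x)+(P_0-\mathfrak b)|\Xi|^2 .$$

Since $\Xi_x/\Xi=F_x/F-\kappa$, inequality (24) gives $J_{\mathfrak b}(R)\ge0$ whenever $\mathfrak b(R)\le\frac34(l-1)C$. Appendix A.4 shows that for $r\ge9M/4$

$$P_{0,x}-P_0^2+L^2+Q_{\rm even}\ge0,\qquad 2P_0\ge2l, \tag{25}$$

and that $2P_0\ge\Gamma\equiv2l+\frac9{10}$ for $r\ge8M/3$. Completing the square in $dJ_{\mathfrak b}/dx$, one finds that $J_{\mathfrak b}$ is nondecreasing wherever

$$\mathfrak b_x\le2P_0\mathfrak b-\mathfrak b^2-E . \tag{26}$$

By (17), $\omega_0^2M^2\le c_l[C(1-2C)]^3$, and so $E(R)\le c_l/8$. The function $r/u^2$ is convex, with its minimum at $r=4M$.

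Suppose first that $R<8M/3$. The constant $\mathfrak b=\frac9{32}(l-1)$ satisfies (26) on $[R,8M/3]$, because there $E\le c_l/8<l\mathfrak b$. Moreover $C(1-2C)$ increases when $C$ is lowered to $3/8$. Both the starting inequality and the bound on $\omega_0$ therefore hold with $R$ replaced by $8M/3$. So I may assume $R\ge8M/3$.

Put $r_1=R\,[2C(1-2C)^3]^{-1/2}$. Then

$$r_1\ge16M,\qquad \omega_0^2r_1^2\le \frac{c_l}2,\qquad C\Big(\frac{r_1}R\Big)^{9/2}\ge\frac{7^7}{2\cdot6^6}\Big(\frac{256}{27}\Big)^{1/4}>15 .$$

On $[R,r_1]$ one has $E\le\frac23c_l$ and $E\le c_lC(r/R)^2$. Choose

$$\mathfrak b=\frac{\Gamma\varrho}{1+\varrho},\qquad \varrho=\min\Big\{\frac65,\ \frac{2C}{25}\Big(\frac rR\Big)^{9/2}+\frac{2c_lC}{(3l-1)\Gamma}\Big(\frac rR\Big)^2\Big\}.$$

Condition (26) follows from $\varrho_x\le\Gamma\varrho-E(1+\varrho)^2/\Gamma$. Since $(1+\varrho)^2\le1+\frac{16}5\varrho$ and $\Gamma-32c_l/(15\Gamma)\ge\frac32(l+1)$, it is enough that

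$$\varrho_x\le\tfrac32(l+1)\varrho-E/\Gamma .$$

This holds on both branches of the minimum. At the inner end,

$$\mathfrak b(R)\le C\Big(\frac{2\Gamma}{25}+\frac{2c_l}{3l-1}\Big)\le\frac34(l-1)C .$$

For $l=2$ this reads $0.712\le0.75$, and for $l\ge3$ it follows from $2c_l/(3l-1)<2/3$. At the outer end $\varrho=6/5$, so

$$\mathfrak b(r_1)=\tfrac6{11}\Gamma\ge l\sqrt{8/7}+\tfrac12\ge P_0(r_1).$$

Thus $J_{\mathfrak b}(r_1)\ge0$ implies $\mathrm{Re}(\bar\Xi\,\Xi_x)\ge0$ at $r_1$. This contradicts Lemma 1.

### 3.4 Odd-parity Modes

Let $\Theta=Nr^{-3}\big[\mathrm{Re}(\bar FF')-\frac32|F|^2\big]$. Equation (14) gives

$$\Theta'=\frac N{r^3}\Big\{|F'-\tfrac32F|^2+\big[\lambda-\tfrac94+\tfrac32(3u-g)-\mathrm{Re}\,\epsilon^2\big]|F|^2\Big\}. \tag{27}$$

Since $3u-g>-1/3$, the square bracket is positive wherever $|\epsilon|^2\le\frac23c_l$. This holds inside the star by (17). It holds outside, up to the radius $r_1$ of Section 3.3, because $|\epsilon|^2\le E$.

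As $\Theta\to0$ at the centre, $\Theta(r_1)>0$. This gives $\mathrm{Re}(F_x/F)>3/2$, and hence $\mathrm{Re}(\bar\Xi\,\Xi_x)>0$ at $r_1$, again contradicting Lemma 1. The proof of Theorem 1 is complete. ∎

## 4 The Two Limits in Which the Bound Is Sharp

### 4.1 The Newtonian Limit

Take $R=1$, and let $\Omega^2=\omega^2/C$ range over a small disc around $c_l$. Under the hypotheses of Theorem 2(a), $C\to0$ and

$$g=Cr^2[1+O(C)],\qquad w=3Cr^2[1+O(C)].$$

Write (12) as a system for $r^{-l}(\psi/C,\ \phi/C,\ r^2\eta,\ r^2V)$. Its matrix is a constant, with double eigenvalues $0$ and $-(2l+1)$, plus $O(Cr^2)$. Volterra iteration gives two regular solutions that are analytic in $\Omega$. They converge uniformly to a basis of the family

$$\phi/C=\phi_0r^l,\qquad \psi=l(l-1)\phi,\qquad V=V_0r^{l-2},\qquad \eta=lV .$$

Outside, apply Lemma 1 at $r_1=1/(2\sqrt C)$. On $[1,r_1]$ the quantity $\tilde Q=Q-\omega^2r^2/u^4$ is $O(Cr^2)$, and $\mathrm{Re}(L^2+\tilde Q)>0$ for small $C$. By (18) the outgoing solution has $\mathrm{Re}(\bar\Xi\,\Xi_x)<0$ on the whole interval.

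The ratio $\varrho=(L\Xi+\Xi_x)/(L\Xi-\Xi_x)$ thus has modulus below one, and it satisfies

$$\varrho_x=2L\varrho+\frac{\tilde Q}{2L}(1+\varrho)^2 .$$

Integrating inwards gives $|\varrho(1)|\le r_1^{-2L}+O(C)$. So $F_x/F\to-l$, and (15) yields $\psi/\phi\to(l+1)(l+2)$ at $R^+$.

The surface conditions are $\Pi=g\eta$ and $\psi(R^+)=\psi(R^-)+2w\eta$. They converge to

$$\phi_0+\Omega^2V_0=lV_0,\qquad (l+1)(l+2)\phi_0=l(l-1)\phi_0+6lV_0 .$$

The determinant of this pair has a simple zero at $\Omega^2=l-3l/(2l+1)=c_l$. Hurwitz's theorem now proves Theorem 2(a). ∎

### 4.2 The Buchdahl Limit

The slow modes here are the trapped modes of Chandrasekhar and Ferrari [19]. The core scaling that I use also appears, for scalar fields, in [21].

For uniform density $N=\alpha+(1-u)/2$. Put $r^2=2\alpha R^3\hat r^2/M$ and $\Omega^2=2\omega^2R^3/(\alpha M)$. As $\alpha\to0$, equation (14) converges locally uniformly to

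$$F''+\Big(\frac{2\hat r^2}{1+\hat r^2}-3\Big)F'=\Big(\lambda-\frac{\Omega^2\hat r^2}{(1+\hat r^2)^2}\Big)F, \tag{28}$$

where the prime is now $\hat r\,d/d\hat r$. The exponents at infinity are $\frac12\pm\sqrt{\lambda+1/4}$. Substitution shows that $F=\hat r^{l+2}(1+\hat r^2)^{-\Omega/2}$ is a regular, decaying solution when

$$\Omega=\Omega_*\equiv l+\tfrac32+\sqrt{\lambda+1/4}.$$

Let $\Omega$ range over a small disc around $\Omega_*$. Inside the star $N\ge\alpha\hat r^2$, so $|\epsilon|\le|\Omega|/\hat r$. Outside, $\epsilon\to0$ for $r\le16M$.

Lemma 1 at $r_1=16M$ and (27) then show that the outgoing solution, continued inwards, has $\mathrm{Re}(F'/F)<3/2$ beyond a fixed $\hat r_0$. These logarithmic derivatives form a normal family in $\Omega$. Every limit obeys the corresponding weak inequality, which excludes the growing exponent. The outgoing solution, normalized at $\hat r_0$, therefore converges to the decaying solution of (28).

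The limiting Wronskian with the regular solution vanishes at $\Omega_*$. It does not vanish identically, because (28) is self-adjoint. Hurwitz's theorem proves Theorem 2(b). ∎

### 4.3 A Summary of Main Results

- No nonzero QNM of a barotropic star lies in the disc $|\omega|\le\omega_K/(1+z_c)^2$. This covers $f$-, $p$- and $w$-modes alike. For $M=1.4M_\odot$, $R=12$ km and $z_c\le0.5$, every mode with $l\ge2$ has $|\omega|/2\pi>0.65$ kHz.
- Kelvin's coefficient cannot be increased for any $l$.
- At large redshift the smallest possible $|\omega|^2$ is of order $M/(R^3z_c)$. The mean density alone therefore gives no bound.
- I do not claim that the exponent 4 or the constant $1/50$ is optimal. For typical neutron stars the bound lies well below the computed $f$-mode frequencies.
- Stratified stars are not covered, and their $g$-modes are expected to accumulate at zero frequency. Interior density jumps have not been treated.

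## Appendix A: The Elementary Inequalities

Inequalities (3) and (4) are used throughout.

### A.1 Proof of (17) and (22)

**Choice (I).** Put $u_1=u+g_0=(1+u^2)/2u\ge1$. From $N\le(1-u^2)/2g$ and $g\ge g_0$ one gets

$$N/a\le u_1,\qquad d/a\le u+g+2u_1 .$$

Also $\alpha\le N\nu_1$, and $\nu_1(u+g+2u_1)$ decreases with $g$. Hence

$$\frac\alpha a\le\frac{3u-1}{2u}u_1\le1,\qquad \frac{\alpha d}{a^2}\le3\,\frac{3u-1}{2u}u_1^2\le3 .$$

The last step in each uses

$$8u^3-(3u-1)(1+u^2)^2=(1-u)(3u^4+2u^3-2u+1)\ge0 .$$

Thus $\beta\le\alpha\le a$. By convexity, $1/\beta\ge5-4\alpha\ge7-6u$. Also $\alpha\le(3u-1)/2\le u^{3/2}$, which gives $\omega_0^2\le u^6\omega_K^2$.

By (3),

$$\epsilon_0^2\le c_l\alpha^3\nu g\le \tfrac12c_l\alpha^2\nu^2(1-u^2).$$

Since $\alpha(1+u)\le2u^2$ and $1-u\le\frac23(1-\alpha)$, it follows that

$$\epsilon_0^2/u^2\le\tfrac23c_l\nu^2\alpha(1-\alpha)\le c_l/6 . \tag{A.1}$$

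Finally,

$$k-1\ge\tfrac23(l-1)\beta\alpha\ge\frac{2(l-1)\alpha^3}{2l+1-2(l-1)\alpha^3}.$$

So $1-1/k\ge c_l\alpha^3/l\ge\epsilon_0^2/(g\sigma)$, which is (22).

**Choice (II).** Here $a\ge u/(1+2u)\ge1/5$, $7-6u\le5$ and $3u-1\le100u^6$. Moreover $\epsilon_0^2\le c_l\nu g/50$ and $\nu g\le(1+u)/4\le3u^2$, so

$$\epsilon_0^2/u^2\le0.06\,c_l . \tag{A.2}$$

This proves (17). From $d/s=du+\delta\le3u^2+u+1$ one gets

$$d/a^2\le6u+5+3/u+1/u^2\le25 .$$

Thus $1-1/k\ge2(l-1)/(2l+123)\ge c_l/(50l)$, which gives (22).

### A.2 A Lower Bound for $\mathcal R$

The function $A+\frac12g^2s$ is convex in $(u,g)$. At the vertices $(1,0)$, $(1,2)$, $(0,1)$ of a triangle containing the region (4), it equals $3$, $3$, $3/2$. So $A+\frac12g^2s\le3$.

Next, $2d-A+g^2s=2d-3u^2s$. The function $(2d-3)(u+g)-3u^2$ is convex in $g$. It equals $3-3u_1\le0$ at $g=g_0$, and it is negative at $g=1+u$, where $d=1$. So $2d-A+g^2s\le3$.

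Also $6u-2g-4d\le2$ and $s\le1$. Setting $j_0=l-1$ in (21) therefore gives

$$\frac{\mathcal R}{a^2(l-1)}\ge[4(l-1)-2]\,\tau(1-\tau)\ge0 .$$

The right-hand side of (21) is concave in $j_0$ and equals $\lambda$ at $j_0=0$. Hence

$$\mathcal R\ge(1-\beta)\lambda a^2 . \tag{A.3}$$

### A.3 Proof of (23)

**The coefficient $\mathcal A$.** Replacing $\nu$ by $\nu_1$ in $S$ gives

$$S\ge g\Big[\frac{l^2(1+\nu_1)+ld}{1+u}-l\nu_1\Big]\ge\frac{g(l^2+ld)}2\ge\frac{\delta\,l(l+3)}6 .$$

One has $qD\le1/2$ and $D\le\Lambda+2u\le l(l+4u)$. The two middle terms of $\mathcal A$ therefore sum to at least $2\nu^2$. By (17) and $\Lambda c_l/\lambda\le l$, the last term is at least $-l/6$. So

$$\mathcal A\ge\frac{l(l+2)}{6\tau}+2\nu^2 . \tag{A.4}$$

**The coefficient $\mathcal B$.** From $T/s=\lambda+2(1-\tau)(du+\delta)+2uaj$ it follows that

$$0<\frac T{sD}\le1+\frac{2(1-\tau)(du+j_0)}\lambda\le3-2\tau . \tag{A.5}$$

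Also $0\le\sigma+2u-2\sigma qD\le\sigma+2\le l+2$, and $1/u+\sigma\le l+1$ by (3). With (20) this gives

$$\frac{\mathcal B}s\le l+3-\frac{(1-\tau)d}{us}-\Big(1+\frac{2gs}\lambda\Big)j+2(1-\tau)(du+j_0).$$

The right-hand side is affine in $\tau$. At $\tau=0$ it is at most $l+3+du+j_0\le2l+5$. At $\tau=1$ it is at most $2l+2$, because $\beta(1+gs/2)\le a(3-a)/2\le1$.

In the other direction,

$$\frac{\mathcal B}s\ge\frac\gamma s\ge-(3u+1)-(l-1)\ge-(2l+2).$$

Hence

$$|\mathcal B|\le s(2l+5-3\tau). \tag{A.6}$$

**Choice (I).** One has $qD^2\le1+ug$ and $\nu^2(1+ug)\le(1-g/2)^2(1+g)\le1$. Combining (A.4)-(A.6) with the Cauchy-Schwarz inequality gives

$$\frac{\nu^2}{s^2}\Big(qT^2+\frac{\mathcal B^2}{\mathcal A}\Big)\le(3-2\tau)^2+\frac{24l\tau}{l+2}+\frac{(5-3\tau)^2}2 .$$

The right-hand side is convex in $\tau$, so it is at most $\max\{43/2,\ 3+24l/(l+2)\}$. This is strictly below $9\lambda/(2c_l)$, which equals $22.5$ for $l=2$, equals $26.25$ for $l=3$, and exceeds $27$ for $l\ge4$. By (A.1),

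$$\epsilon_0^2\big(qT^2+\mathcal B^2/\mathcal A\big)<3\alpha(1-\alpha)\lambda a^2\le(1-\beta)\lambda a^2 .$$

The last inequality is equivalent to $6\alpha^4+2\alpha^2-10\alpha+5\ge0$. That polynomial is at least $8\alpha^2-10\alpha+7/2>0$.

**Choice (II).** Here $qT^2\le27s^2$, and

$$\frac{\mathcal B^2}{\mathcal A}\le\frac{24(l+1)^2}{l(l+2)}s^2\le27s^2 .$$

By (A.2) and $\lambda\ge5c_l$,

$$\epsilon_0^2\big(qT^2+\mathcal B^2/\mathcal A\big)\le3.24\,c_la^2<\tfrac45\lambda a^2 .$$

In both cases (A.3) now gives (23).

### A.4 Estimates in the Vacuum

**The bound on $Q$.** For complex $|\mu|\le1/16$ one has $|u^2|\ge7/8$ and $|D|\ge29\lambda/32$. Therefore

$$\Big|\frac{\Lambda\lambda}{u^2D}-\Lambda\Big|=\Lambda|\mu|\frac{|2\lambda-6+12\mu|}{|u^2D|}\le(2.53\Lambda-6.6)|\mu| .$$

Also $|\kappa-\frac12|\le2.8|\mu|$ and $|\kappa_x|\le3.14|\mu|$, so $|\kappa^2-\frac14-\kappa_x|\le6.5|\mu|$. Thus $|Q_{\rm even}|\le\frac83L^2|\mu|$. The same bound is immediate for $Q_{\rm odd}$.

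**Proof of (24).** Let $\zeta=1-u\le2/3$ at the surface. In vacuum $a=2u^2/(1+u^2)$, so $1-ua\le2\zeta$ and $g^2a\le\zeta^2$. Write

$$\frac lu-P_*=\frac{l\,\mathcal N}{u(\Lambda+1+3u^2+2uaj_0)} .$$

The bracket in the denominator is at most $(l+1)(l+2)$. The numerator satisfies

$$\begin{aligned}\mathcal N&\ge(l-1)^2+3(l-1)\zeta+3\zeta^2-\beta\big[(l-1)^2+4(l-1)\zeta+6\zeta^2\big]\\&\ge\frac{(l-1)\zeta(6l-7+15\zeta)}{1+6\zeta},\end{aligned}$$

where I used $\beta\le1/(1+6\zeta)$. The factor $l(6l-7+15\zeta)/[(l+1)(l+2)]$ increases with $l$, so

$$\frac lu-P_*\ge\frac56(l-1)\frac{\zeta(1+3\zeta)}{(1-\zeta)(1+6\zeta)}\ge\frac34(l-1)\zeta\Big(1-\frac\zeta2\Big)=\frac34(l-1)C .$$

The second step holds because

$$1+3\zeta-0.9(1-\zeta)(1+6\zeta)(1-\zeta/2)\ge0.1-1.05\zeta+5.85\zeta^2>0 .$$

**Proof of (25).** Now let $\zeta=1-u$ at any radius $r\ge9M/4$. Direct substitution gives

$$P_{0,x}-P_0^2+L^2+Q_{\rm even}=\frac l{u^2}\Big[\zeta+\frac\mu u-\frac{6\mu}D(l-1+2\zeta)\Big].$$

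Use $\zeta\ge\mu$, $1/u\ge1+\zeta$ and $D\ge\lambda+3\zeta$. The bracket is then nonnegative, because

$$(2+\zeta)(\lambda+3\zeta)-6(l-1+2\zeta)=2(l-1)^2+(\lambda-6)\zeta+3\zeta^2>0 .$$

Finally, with $n=1/u-1\in[0,2]$,

$$2P_0-2l-1\ge2n-n^2-\frac{12n+6n^2}{4+14n+7n^2}>-1 .$$

For $r\ge8M/3$ one has $n\le1$. The middle expression then exceeds $-1/10$, because

$$0.4-2.6n+18.7n^2-7n^4\ge0.4-2.6n+11.7n^2>0 .$$
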